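\documentclass[aps,pre,12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\hA}{{\hat A}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title{Exact Solution of the $E(11)$ Current Equations\\
and Its Application to Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The current algebra formulation of gravity based on $E(11)$ has been applied
to cosmology through the trace of its basic equation. We solve the untraced
classical equations for a spatially flat isotropic universe, together with
the covariant conservation law of the three-form current. We obtain every
solution in which the component of this current used in the earlier model is
present. An algebraic function $\xi$ of the scale factor obeys
$\dot\xi^2=P(\xi)$, where $P$ is an arbitrary polynomial of degree at most
two. One family is nonsingular and passes through a bounce, a radiation era,
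a matter era and a de Sitter era, although no matter is added and the
equations contain no parameter. Another family contains flat $\Lambda$CDM
exactly. In all these solutions, an accelerated expansion that turns into
deceleration lasts less than $1.2$ $e$-folds. Without the conservation law,
every history with bounded Hubble rate is a solution.
\end{abstract}

\maketitle

\section{Introduction}

The description of gravity by a connection goes back to Utiyama and
Kibble~\cite{UK}. In the version of Stelle and West~\cite{SW}, the tetrad is
a part of an (anti-)de Sitter connection. A separate line of work starts from
Sugawara's theory of currents~\cite{S68}, in which the current is flat and
conserved:
\begin{equation}\label{basic}
\partial_\mu J_\nu-\partial_\nu J_\mu+[J_\mu,J_\nu]=0,\qquad
\partial^\mu J_\mu=0 .
\end{equation}
This theory was combined with West's $E(11)$ proposal for
M-theory~\cite{W01,W03} in Refs.~\cite{S17,SS}.

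Funai and Sugawara~\cite{FS} joined the two lines. They read $J_\mu$ as a
connection containing the spin connection and a three-form current $B_\mu$,
and treated the second equation in (\ref{basic}) as an optional gauge
condition. Their cosmological result is a Gaussian scale factor that
resembles inflation. It solves the trace of their gravity equation, and they
note that their classical fields need not solve the untraced equation.
Radiation is added by hand to describe the later history.

Here we solve the untraced equations, using the same currents and the same
ansatz for the tetrad. We also keep the conservation law of $B_\mu$, in
Lorentz covariant form. For a spatially flat isotropic universe we show the
following.
\begin{enumerate}
\item The conservation law is dynamical. Flatness alone admits every scale
factor with bounded Hubble rate (Sec.~\ref{sec:role}).
\item With the conservation law, all solutions carrying the component $G$ of
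$B_\mu$ used in Ref.~\cite{FS} can be found in closed form
(Secs.~\ref{sec:general} and \ref{sec:exist}).
\item They include flat $\Lambda$CDM (Sec.~\ref{sec:equiv}), and a
geodesically complete universe with a bounce followed by radiation, matter
and de Sitter eras of arbitrary length (Sec.~\ref{sec:history}).
\item None of them has a long inflationary stage with an exit
(Sec.~\ref{sec:inflation}).
\end{enumerate}

We know of no earlier solution of the untraced equations with a varying
Hubble rate. The recent study by Glennon~\cite{Gl} concerns the generalized
coordinates and the Schwinger term, neither of which we use. Kleinschmidt and
Nicolai~\cite{KN} obtained exact accelerating cosmologies in the different
$E(10)$ coset model, and we borrow their idea of exciting only finitely many
generators.

In other theories, dust is known to arise as an integration
constant~\cite{Mu,Z}, also together with the cosmological
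constant~\cite{GK}. In the gauge model of Ref.~\cite{GT}, dust and radiation
arise in this way while $\Lambda$ is a parameter. A bounce followed by the
standard eras has been built from separate fluids in loop quantum
cosmology~\cite{CW}. In our solution the bounce and all three eras come from
the integration constants of one current.

\section{Current algebra for ${\cal A}=E(11)$}

The currents take values in the subalgebra of $E(11)$ fixed by the Lorentzian
Cartan involution. Its lowest generators are the Lorentz generators $M_{KL}$
and the antisymmetric tensors $S_{K_1K_2K_3}$ and $S_{K_1\cdots K_6}$, where
$K,L,\ldots=0,\ldots,10$ and $\eta={\rm diag}(-1,1,\ldots,1)$. By Eq.~(2.20)
of Ref.~\cite{W03},
\begin{equation}\label{SS}
[S^{K_1K_2K_3},S_{L_1L_2L_3}]
=-36\,\delta^{[K_1K_2}_{[L_1L_2}M^{K_3]}{}_{L_3]}
+2S^{K_1K_2K_3}{}_{L_1L_2L_3}.
\end{equation}
The last term is absent in Ref.~\cite{FS}, but it has to be kept. Without it
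the Jacobi identity fails for $S_{123},S_{456},S_{356}$, since only the term
$[S_{123},[S_{456},S_{356}]]\propto S_{124}$ survives.

Let $\Gamma_K$ generate the real Clifford algebra,
$\{\Gamma_K,\Gamma_L\}=2\eta_{KL}$. Equation (\ref{SS}) and the brackets with
$M_{KL}$ are reproduced when the three generators are replaced by
$\frac12\Gamma_{KL}$, $\frac1{\sqrt2}\Gamma_{K_1K_2K_3}$ and
$\frac12\Gamma_{K_1\cdots K_6}$. We take
\begin{equation}
J_\mu=\omega_\mu+B_\mu,\qquad
\omega_\mu=\tfrac14\omega_\mu^{KL}\Gamma_{KL},\qquad
B_\mu=\tfrac1{12}B_\mu^{KLN}\Gamma_{KLN},
\end{equation}
with all other currents zero. The curvature of such a current involves only
the brackets just listed. It therefore vanishes in $E(11)$, at all levels, if
and only if it vanishes in the Clifford algebra.

We identify multivectors with Clifford elements and write
$\langle Z\rangle_k$ for the part of degree $k$. For a vector $u$ and a
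$k$-vector $Z$,
\begin{equation}
u\ip Z=\tfrac12\bigl(uZ-(-1)^kZu\bigr),\qquad
u\wedge Z=\tfrac12\bigl(uZ+(-1)^kZu\bigr).
\end{equation}

\subsection{Flatness and geometric interpretation}

Put $D_\mu=\nabla_\mu+[\omega_\mu,\,\cdot\,]$, where $\nabla_\mu$ acts on
space-time indices. The parts of degree two, three and six of the flatness
equation are
\begin{gather}
R^{KL}{}_{\mu\nu}[\omega]
=\tfrac12\bigl(B_\mu^{KNQ}B_\nu^{L}{}_{NQ}
-B_\nu^{KNQ}B_\mu^{L}{}_{NQ}\bigr),\label{grav}\\
D_\mu B_\nu-D_\nu B_\mu=0,\qquad B_\mu\wedge B_\nu=0 .\label{Beq}
\end{gather}
As in Ref.~\cite{FS}, the currents depend on four space-time coordinates. The
block $\omega^{ab}$ with $a,b=0,\ldots,3$ is the torsion-free connection of a
tetrad $e^a$, and
\begin{equation}\label{SWansatz}
\omega_\mu^{a\hA}=\phi^\hA e_\mu^a,\qquad \hA=4,\ldots,10 .
\end{equation}
The $ab$ part of Eq.~(\ref{grav}) is then the untraced gravity equation of
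Ref.~\cite{FS}, with cosmological term $\phi^2=\sum_\hA(\phi^\hA)^2$. The
first equation in (\ref{Beq}) is their equation for $B_\mu$. The second is
the six-form equation, which appears in Ref.~\cite{SS} but is not imposed in
Ref.~\cite{FS}.

\subsection{Conservation of the three-form current}

For the Lorentz components of $J_\mu$, the ansatz (\ref{SWansatz}) takes the
place of a divergence condition. For $B_\mu$ we retain the second equation in
(\ref{basic}), in the form
\begin{equation}\label{cons}
D^\mu B_\mu=0 .
\end{equation}
This is our one assumption beyond those of Ref.~\cite{FS}. It is the locally
$SO(10,1)$ covariant equation that reads $\partial^\mu B_\mu=0$ at any point
where $\omega_\mu$ and the Christoffel symbols vanish.\footnote{
Reference~\cite{SS} uses the divergence without $\omega_\mu$, which is not
invariant under local Lorentz transformations. The two forms agree on the
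solutions of Sec.~\ref{sec:equiv} with constant $v$.}
It also makes the current-current tensor conserved. With
$B_\mu\cdot B_\nu=\frac16B_\mu^{KLN}B_{\nu KLN}$, Eq.~(\ref{Beq}) gives
\begin{equation}
\Theta_{\mu\nu}:=B_\mu\cdot B_\nu-\tfrac12g_{\mu\nu}B^\rho\cdot B_\rho,\qquad
\nabla^\mu\Theta_{\mu\nu}=(D^\mu B_\mu)\cdot B_\nu .
\end{equation}
Since Eq.~(\ref{cons}) is an additional condition, our solutions also solve
the basic equations of Ref.~\cite{FS} as they stand.

\section{Current equations for the homogeneous and isotropic universe}

Let $e^0=dt$, $e^i=a(t)dx^i$ with $i=1,2,3$, and $H=\dot a/a$. We require
invariance under translations, and under rotations that act together on $x^i$
and on the frame indices $1,2,3$.

Let $E$ be the span of $\gamma:=\Gamma^0$ and the $\Gamma_\hA$. Put
$\phi=\phi^\hA\Gamma_\hA$ and $\sigma=\Gamma_{123}$. Then
$\gamma^2=\sigma^2=-1$, and $\sigma$ commutes with $\Gamma_i$ and
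anticommutes with $E$. The components $J_t$ and $J_i$ must be a rotational
scalar and vector. After a time-dependent internal rotation that removes
$\omega_t^{\hA\hat B}$, the general invariant current is
\begin{equation}\label{ansatz}
\begin{aligned}
\omega_t&=\tfrac12\phi\gamma,&
\omega_i&=\tfrac12\Gamma_iu,\qquad u:=\dot a\gamma+a\phi,\\
B_t&=\tfrac12(h\sigma+C),\qquad&
B_i&=\tfrac12\Gamma_i(\sigma G+F).
\end{aligned}
\end{equation}
Here $h\in\mathbb R$, $G\in E$, $F\in\Lambda^2E$ and $C\in\Lambda^3E$ are
functions of $t$. On a vector $X=X_0\gamma+\vec X$ of $E$, the derivative
$D_t=\partial_t+[\omega_t,\,\cdot\,]$ acts as
\begin{equation}\label{Dt}
D_tX=(\dot X_0-\phi\cdot\vec X)\gamma+\dot{\vec X}-X_0\phi .
\end{equation}

The element $W=u+\sigma G$ anticommutes with $\Gamma_i$, while $F$ commutes
with it. Hence $[J_i,J_j]=\frac12\Gamma_{ij}(F-W)(F+W)$. With
$|F|^2=\frac12F^{KL}F_{KL}$,
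\begin{equation*}
(F-W)(F+W)=-(u^2+G^2+|F|^2)+F\wedge F-2u\ip F
-2\sigma(G\ip F+G\wedge u).
\end{equation*}
The five terms are independent, so the $ij$ part of the flatness equation is
\begin{equation}\label{alg}
u^2+G^2+|F|^2=0,\quad u\wedge G=0,\quad u\ip F=G\ip F=0,\quad F\wedge F=0 .
\end{equation}
The first relation is the Friedmann equation $H^2=\phi^2+(G^2+|F|^2)/a^2$.

The $ti$ part, $\dot J_i+[J_t,J_i]=0$, becomes
$D_tX+\frac h2[\sigma,X]-\frac12\{C,X\}=0$ for $X=W+F$. We have
\begin{equation*}
\tfrac12[\sigma,X]=\sigma u-G,\qquad
\tfrac12\{C,X\}=u\ip C+\sigma\,G\wedge C+\langle CF\rangle_1+C\wedge F .
\end{equation*}
Separating the independent terms gives
\begin{equation}\label{ev}
D_tu=hG+\langle CF\rangle_1,\quad D_tG=-hu,\quad D_tF=u\ip C,\quad
G\wedge C=F\wedge C=0 .
\end{equation}

Finally,
$D^\mu B_\mu=-a^{-3}D_t(a^3B_t)+a^{-2}\sum_i[\omega_i,B_i]$, and
$[\omega_i,B_i]=\frac12(\sigma\,u\cdot G-u\wedge F)$ for each $i$. Thus
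Eq.~(\ref{cons}) is
\begin{equation}\label{cons2}
\partial_t(a^3h)=3a\,u\cdot G,\qquad D_t(a^3C)=-3a\,u\wedge F .
\end{equation}
Equations (\ref{alg})--(\ref{cons2}) are the complete system.

\subsection{Role of the conservation law}\label{sec:role}

The ansatz of Ref.~\cite{FS} is $F=C=0$ with $G$ nonzero and purely internal.
For this ansatz, $u\wedge G=0$ forces $\dot a=0$. That condition is a
component of $D_\mu B_\nu-D_\nu B_\mu=0$, so the expanding configuration of
Ref.~\cite{FS} violates the equation for $B_\mu$.

A time component of $G$ repairs this. Take any smooth $a(t)$ with bounded $H$
and a constant $\beta>\sup|H|$. Define $\theta(t)\in(0,\pi)$ by
$H=\beta\cos\theta$, and set
\begin{equation}
\phi=H\Gamma_{10},\quad n=\beta a(\gamma+\Gamma_{10}),\quad
G=n\sin\theta,\quad h=-\dot\theta,\quad F=C=0 .
\end{equation}
Then $u=n\cos\theta$ and $n^2=0$, and Eq.~(\ref{Dt}) gives $D_tn=0$.
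Equations (\ref{alg}) and (\ref{ev}) follow.

Thus \emph{every history with bounded Hubble rate solves the flatness
equation}. This includes the Gaussian history on any finite interval, as well
as inflation of any length with an exit. Flatness alone therefore predicts no
expansion law. The reason is that gauge transformations generated by
$S_{KLN}$ change the metric, so a condition that fixes them is part of the
dynamics. From now on we impose Eq.~(\ref{cons2}).

\section{Application to cosmology}

\subsection{General solution}\label{sec:general}

Consider a solution with $G\not\equiv0$, on an interval where $\dot a\ne0$.
Equations (\ref{ev}) and (\ref{cons2}), with $\dot a=u_0$ and
$\phi=\vec u/a$, form an analytic system of ordinary differential equations.
The solution is therefore analytic in $t$.

Where $G\neq0$, the relations $u\wedge G=0$ and $D_tG=-hu$ show that the line
spanned by $G$ is parallel under $D_t$. Let $n\ne0$ lie along this line, with
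$D_tn=0$. Then
\begin{equation}\label{par}
u=fn,\qquad G=bn,\qquad n\ip F=0,\qquad n\wedge C=0,
\end{equation}
and these relations extend to the whole interval by analyticity. The norm
$\kappa:=n^2$ is constant. Since $\dot a=fn_0$, neither $f$ nor $n_0$
vanishes, and we choose $n_0>0$.

The key step is to use $d\tau=f\,dt$ as time. Write $X'=f^{-1}D_tX$, so that
$a'=n_0$. Equation (\ref{Dt}) and $a\phi=f\vec n$ give
$\dot{\vec n}=n_0\phi=H\vec n$. Hence $|\vec n|=\beta a$ with a constant
$\beta\geq0$, and
\begin{equation}\label{dS}
a'^2=\beta^2a^2-\kappa,\qquad a''=\beta^2a,\qquad (a'/a)'=\kappa/a^2 .
\end{equation}

The equations for $B_\mu$ now become linear. Equation (\ref{ev}) gives
$h=-b'$ and $F'=n\ip C$, and Eq.~(\ref{cons2}) gives $(a^3h)'=3\kappa ab$ and
$(a^3C)'=-3a\,n\wedge F$. We contract the last equation with $n$ and use
$n\ip(n\wedge F)=\kappa F$. Then $b$, and every component of $F$ in a
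parallel frame, obeys
\begin{equation}\label{lin}
(a^3\psi')'+3\kappa a\psi=0 .
\end{equation}
Put $\hat\psi=a^3\psi$. By Eq.~(\ref{dS}), the left hand side equals
$\hat\psi''-3(a'/a)\hat\psi'=a^3(a^{-3}\hat\psi')'$. We therefore define
\begin{equation}\label{xi}
\xi(a):=\int\frac{a^3\,da}{\sqrt{\beta^2a^2-\kappa}},\qquad
\xi'=a^3,\qquad \dot\xi=a^3f .
\end{equation}
Equation (\ref{lin}) says precisely that $a^3\psi$ is an affine function of
$\xi$.

It remains to determine $f$. There are two cases.
\begin{enumerate}
\item If $\kappa\neq0$, the first relation in (\ref{alg}) gives
$a^6f^2=-\hat b^2-|\hat F|^2/\kappa$.
\item If $\kappa=0$, we use a parallel null frame containing $n$. The
condition $n\ip F=0$ gives $F=n\wedge v+F_\perp$, where $v$ and $F_\perp$
belong to the Euclidean transverse space. Then $|F|^2=0$ forces $F_\perp=0$,
and $v$ obeys Eq.~(\ref{lin}). Since $n\wedge C=0$, we have
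$Cn=n\ip C=nv'$. Hence $CF=nv'v$ and $\langle CF\rangle_1=(v\cdot v')n$. The
first equation in (\ref{ev}) becomes $ff'=v\cdot v'-bb'$, so
\begin{equation*}
a^6f^2=|\hat v|^2-\hat b^2+{\rm const}\cdot a^6 .
\end{equation*}
In this case $\beta>0$, and $a^3$ is itself affine in $\xi$.
\end{enumerate}
In both cases $a^6f^2$ is a polynomial in $\xi$ of degree at most two. This
proves our main result.

\emph{On each interval with $\dot a\neq0$, every solution of
Eqs.~(\ref{alg})--(\ref{cons2}) with $G\not\equiv0$ obeys}
\begin{equation}\label{main}
\dot\xi^2=P(\xi),\qquad\text{\it that is,}\qquad
H^2=\Bigl(\beta^2-\frac{\kappa}{a^2}\Bigr)\frac{P(\xi(a))}{a^6},
\end{equation}
\emph{for constants $\beta,\kappa$ and a polynomial $P$ of degree at most
two.}

Since $\ddot\xi=\frac12\,dP/d\xi$ is linear, $\xi(t)$ is an exponential,
trigonometric or polynomial function. The relation between $\xi$ and $a$ is
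algebraic. Up to an additive constant,
$\xi=(\beta^2a^2+2\kappa)\sqrt{\beta^2a^2-\kappa}/(3\beta^4)$ for $\beta>0$,
and $\xi=a^4/(4\sqrt{-\kappa})$ for $\beta=0$.

\subsection{Currents for an arbitrary polynomial}\label{sec:exist}

We now show that every equation of the form (\ref{main}) occurs. The
construction also works at turning points of $a$.

Let $P$ be positive somewhere. Diagonalizing it as a binary quadratic form
gives $P=\ell_1^2+\varepsilon\ell_2^2$, where $\ell_1,\ell_2$ are independent
affine functions of $\xi$ and $\varepsilon\in\{0,\pm1\}$. Set
\begin{equation}
b=\ell_2/a^3,\qquad
v=\bigl(\ell_1\Gamma_9+\sqrt{1+\varepsilon}\,\ell_2\Gamma_8\bigr)/a^3 .
\end{equation}
Both obey Eq.~(\ref{lin}), and $|v|^2-b^2=P/a^6$. In this subsection a prime
on a function of $a$ means $\sqrt{\beta^2a^2-\kappa}\,d/da$.

Let $\xi(t)$ solve $\ddot\xi=\frac12\,dP/d\xi$ and $\dot\xi^2=P$, within the
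range where $a>0$ and $\beta^2a^2>\kappa$. Put $f=\dot\xi/a^3$. Then
$\dot a=fa'$, and
\begin{equation}\label{fdot}
f^2=|v|^2-b^2,\qquad \dot f=\tfrac12(P/a^6)'=v\cdot v'-bb' .
\end{equation}
Define
\begin{equation}
n=a'\gamma+\beta a\Gamma_{10},\qquad
\bar n=\beta a\gamma+a'\Gamma_{10},\qquad \epsilon=\gamma\Gamma_{10},
\end{equation}
and take the currents
\begin{equation}\label{currents}
\phi=\beta f\Gamma_{10},\quad G=bn,\quad h=-b',\quad
F=\bar nv,\quad C=-\epsilon v' .
\end{equation}
Then $u=fn$, and $n,\bar n,\epsilon,\Gamma_8,\Gamma_9$ are parallel by
Eqs.~(\ref{Dt}) and (\ref{dS}). Direct multiplication gives
\begin{equation*}
n^2=-\bar n^2=\kappa,\quad n\cdot\bar n=0,\quad
n\wedge\bar n=-\kappa\epsilon,\quad n\ip\epsilon=-\bar n,\quad
\epsilon\bar n=n .
\end{equation*}

We check the three groups of equations in turn.
\begin{enumerate}
\item We have $u^2+G^2+|F|^2=\kappa(f^2+b^2-|v|^2)=0$. The rest of
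(\ref{alg}) holds because $u$ and $G$ lie along $n$, and $F$ is a simple
bivector orthogonal to $n$.
\item We have $\langle CF\rangle_1=\langle nv'v\rangle_1=(v\cdot v')n$, so
the equation for $u$ is Eq.~(\ref{fdot}). Also $D_tG=fb'n=-hu$ and
$D_tF=f\bar nv'=u\ip C$. The two wedge products in (\ref{ev}) vanish because
$n$ and $\bar n$ lie in the plane of $\epsilon$.
\item Since $u\cdot G=\kappa fb$ and $u\wedge F=-\kappa f\epsilon v$, the two
equations (\ref{cons2}) are $f$ times Eq.~(\ref{lin}) for $b$ and for $v$.
\end{enumerate}
No step divides by $f$. The currents (\ref{currents}) are therefore a smooth
exact solution, including where $\dot a=0$.

\subsection{$\Lambda$CDM and the equivalence principle}\label{sec:equiv}

For $\kappa=0$ we have $\xi=a^3/(3\beta)$, and Eq.~(\ref{main}) becomes
\begin{equation}\label{LCDM}
H^2=c_0+\frac{c_1}{a^3}+\frac{c_2}{a^6}
\end{equation}
with arbitrary real constants. For $c_2=0$ and $c_0,c_1>0$, this is exactly
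flat $\Lambda$CDM. For $c_2<0$ it has the form of the bouncing Friedmann law
known from brane worlds and loop quantum cosmology~\cite{bounce}.

In Ref.~\cite{FS}, the equivalence principle means that the source of the
Einstein equation is the current-current tensor. To test this on the currents
(\ref{currents}), write $b=b_0+b_1a^{-3}$ and $v=v_0+v_1a^{-3}$. Since
$H=\beta f$, we have $c_2=\beta^2(|v_1|^2-b_1^2)$. The only nonzero component
of $B_\mu\cdot B_\nu$ is
\begin{equation}
B_t\cdot B_t=b'^2-|v'|^2=-9c_2a^{-6}.
\end{equation}
Thus $\Theta_{\mu\nu}$ is a stiff fluid of density $-\frac92c_2a^{-6}$. With
$U=\partial_t$, Eq.~(\ref{LCDM}) gives
\begin{equation}
R_{\mu\nu}-\tfrac12g_{\mu\nu}R+3c_0g_{\mu\nu}
=-\tfrac23\Theta_{\mu\nu}+\frac{3c_1}{a^3}U_\mu U_\nu .
\end{equation}
The coupling to $\Theta_{\mu\nu}$ is negative and is the same for the whole
family. The dust term gravitates but does not appear in $\Theta_{\mu\nu}$. It
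is the only departure from an Einstein equation with a cosmological constant
and a current-current source.

\subsection{History of the universe after a bounce}\label{sec:history}

Now take $\kappa=-1$ and $\beta>0$. With $y=\sqrt{1+\beta^2a^2}$,
\begin{equation}\label{Delta}
\xi=\frac{(y-1)^2(y+2)}{3\beta^4},\qquad
\Delta:=\frac{d\ln\xi}{d\ln a}=\frac{a^4}{y\xi}=3+\frac{3}{y(y+2)} .
\end{equation}
The function $\xi(a)$ maps $(0,\infty)$ monotonically onto itself, and
$\Delta$ decreases from $4$ to $3$. For positive constants
$\lambda,\xi_b,\xi_\Lambda$, choose
$P=\lambda^2(\xi-\xi_b)(\xi+\xi_\Lambda)$. In Sec.~\ref{sec:exist} this
corresponds to $\varepsilon=-1$,
$\ell_1=\lambda[\xi+\frac12(\xi_\Lambda-\xi_b)]$ and
$\ell_2=\frac12\lambda(\xi_\Lambda+\xi_b)$. The solution exists for all real
$t$:
\begin{equation}\label{history}
\xi(t)=\xi_b+(\xi_b+\xi_\Lambda)\sinh^2\frac{\lambda t}{2},\qquad
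H^2=\frac{\lambda^2}{\Delta^2}\Bigl(1-\frac{\xi_b}{\xi}\Bigr)
\Bigl(1+\frac{\xi_\Lambda}{\xi}\Bigr).
\end{equation}

The effective equation of state is $w=-1-\frac13\,d\ln H^2/d\ln a$. Using
$d\ln\Delta/d\ln a=-2(y-1)/[y^2(y+2)]$, we find
\begin{equation}\label{w}
w=\frac{4-y}{3y^2(y+2)}
-\frac{\Delta}{3}\Bigl(\frac{\xi_b}{\xi-\xi_b}
+\frac{\xi}{\xi+\xi_\Lambda}\Bigr).
\end{equation}
The first term equals $1/3$ at $y=1$ and tends to zero as $y\to\infty$. The
second is at most $\frac43[\xi_b/(\xi-\xi_b)+\xi/\xi_\Lambda]$ in magnitude.
For $\xi_b\ll\beta^{-4}\ll\xi_\Lambda$, the bounce at $t=0$ is therefore
followed by three eras:
\begin{equation}
\begin{array}{llll}
\text{radiation:}\ & \xi_b\ll\xi\ll\beta^{-4},\quad & w\simeq\frac13,\quad &
H^2\simeq\lambda^2\xi_\Lambda/(4a^4),\\[2pt]
\text{matter:} & \beta^{-4}\ll\xi\ll\xi_\Lambda, & w\simeq0, &
H^2\simeq\lambda^2\xi_\Lambda\beta/(3a^3),\\[2pt]
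\text{de Sitter:} & \xi\gg\xi_\Lambda, & w\simeq-1, & H^2\simeq\lambda^2/9 .
\end{array}
\end{equation}
The three coefficients in the last column can be given any positive values,
and the size at the bounce is a fourth independent constant. The radiation
and matter eras can thus be made as long as we wish.

This universe has no singularity. The ratios $\dot\xi/\xi$ and $\ddot\xi/\xi$
are bounded, as are $1/\Delta$ and $d\ln\Delta/d\ln a$. Since
$H=\dot\xi/(\Delta\xi)$, both $H$ and $\dot H$ are bounded, and so is the
curvature. Since $a\geq a(0)>0$, the affine parameters $\int a\,dt$ and
$\int a\,dt/\sqrt{a^2+p^2}$ diverge in both time directions. Null and
timelike geodesics are therefore complete.

The solution is also even in $t$, so
$\int_{-\infty}^0dt/a>\int_0^{t_0}dt/a$ for every finite $t_0>0$. The part of
the slice $t=0$ visible to any later observer thus lies in the future of a
single event, and there is no horizon problem.

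The passage from radiation to matter is not that of two independent fluids.
The two asymptotic laws cross at $\beta a=3/4$, where $y=5/4$ and
$\Delta=243/65$. For $\xi_b\ll\beta^{-4}\ll\xi_\Lambda$, the value of $H^2$
there is $325/486$ times their sum. This ratio does not depend on the
integration constants, and it distinguishes the solution from the standard
model.

\subsection{Limit on an inflation-like initial stage}\label{sec:inflation}

The classification also decides whether this class contains inflation with an
exit. Suppose that $G\not\equiv0$, that $\dot a>0$ on $[t_1,t_2]$, and that
$\ddot a$ changes from positive to negative at $t_2$. Subscripts $1$ and $2$
refer to these times. We show that
\begin{equation}\label{bound}
a_2/a_1<\sqrt{11}<e^{1.2}.
\end{equation}

By Eq.~(\ref{main}), $\dot a^2=P/V$ with $V=a^6/a'^2$. This ratio has a local
maximum at $\xi_2$. There $P$ and $\dot a_2^2V$ have the same value and
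slope, and $P_{\xi\xi}\le\dot a_2^2V_{\xi\xi}$. As $P$ has degree at most
two, $P\leq\dot a_2^2T$ everywhere, where $T$ is the second order Taylor
polynomial of $V$ at $\xi_2$.

Put $s=\beta^2a_2^2/a_2'^2$ and $\delta=(\xi_2-\xi)a_2'/a_2^4$. At $\xi_2$,
Eq.~(\ref{dS}) gives $V_\xi=(6-2s)a^2/a'$ and
$V_{\xi\xi}=(12-14s+6s^2)/a^2$. Hence
\begin{equation}
T/V_2=1-2(3-s)\delta+(6-7s+3s^2)\delta^2 .
\end{equation}
On $[\xi_1,\xi_2]$ we have $P>0$, so $T>0$. If $s\leq3/2$, then $\delta$
stays below the first zero of $T$. With $z=a_1/a_2$, this means
\begin{equation}\label{delta}
\delta_1=\int_z^1\frac{x^3\,dx}{\sqrt{1-s+sx^2}}
<\delta_*:=\frac{1}{3-s+\sqrt{(1+s)(3-2s)}} .
\end{equation}
There are three cases.
\begin{enumerate}
\item Let $s\geq11/10$. The condition $a_1'^2=a_2'^2(1-s+sz^2)>0$ gives
$z^2>1-1/s\geq1/11$.
\item Let $1\leq s<11/10$. Then $1-s+sx^2\leq x^2$, so
$\delta_1\geq(1-z^3)/3$. Also $1/\delta_*>1.9+\sqrt{1.68}>3.19$. Equation
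(\ref{delta}) gives $z^3>1/20$.
\item Let $0\leq s<1$. Then $\kappa<0$, and we rescale $n$ so that
$\kappa=-1$. We use Eq.~(\ref{Delta}), with $y=1$ and $\xi=a^4/4$ if
$\beta=0$. Put $r=1/y_2=\sqrt{1-s}$. Since $r/(1+2r)\le1/3$,
\begin{equation*}
\Delta_2=3+r^2+\frac{2r^2(1-r)}{1+2r}\leq\frac{19}6+r^2,\qquad
\frac1{\delta_*}\geq2+\sqrt2+r^2 .
\end{equation*}
It follows that
\begin{equation*}
1-\frac{\xi_1}{\xi_2}=\Delta_2\delta_1<\frac{25/6}{3+\sqrt2}<\frac{19}{20}.
\end{equation*}
Because $\Delta\geq3$ throughout, $z^3\geq\xi_1/\xi_2>1/20$.
\end{enumerate}
Since $20^{1/3}<\sqrt{11}$, Eq.~(\ref{bound}) holds in all cases.

\section{Discussion of our results and concluding remarks}

We have replaced the solution of the traced equation in Ref.~\cite{FS} by
exact solutions of the full classical equations, with no truncation of the
$E(11)$ brackets. Once the three-form current is conserved, the whole sector
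$G\not\equiv0$ reduces to $\dot\xi^2=P(\xi)$. The reduction works because the
currents obey a linear equation in the time $\tau$, in which the scale factor
is that of a space of constant curvature.

The claim of Ref.~\cite{FS} that the currents alone can accelerate the
universe is confirmed and extended, since they also produce the radiation and
matter eras. The early universe, however, is different. Long inflation with
an exit can be arranged if the conservation law is dropped, but then so can
any other history. With the conservation law it is excluded in this sector,
and a bounce takes over its role in the horizon problem.

These results have definite limits. The classification and the bound
(\ref{bound}) rest on the covariant form (\ref{cons}) of the conservation
law. They do not cover solutions with $G\equiv0$, spatial curvature, or
currents beyond the three-form. We do not claim that the solutions lift to
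eleven dimensional supergravity. The words radiation and matter describe the
expansion law only, as there are no particles and no thermal bath. The
hierarchy $\xi_b\ll\beta^{-4}\ll\xi_\Lambda$ is a choice of integration
constants, which we have not explained.

We have not studied perturbations, stability or observational constraints.
The fixed shape of the transition in Eq.~(\ref{w}) would be a natural first
test, once ordinary matter is coupled to the currents.

\end{document}
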